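\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{A short proof of Turgay's classification of H-hypersurfaces with 3 distinct principal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Turgay's classification of the H-hypersurfaces of Euclidean space whose principal curvatures have multiplicities $1,p,q$ with $p,q>1$. First, we split one level set of the mean curvature as a product by cross-differentiating the Weingarten formula. Then, we read off the hypersurface in the normal planes of this product. Neither connection forms nor the Gauss equation are used.
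\end{abstract}

\section{Introduction}
Let $x:M\to\E^{n+1}$ be a hypersurface with shape operator $S$, and put $s_1=\operatorname{tr}S$. It is called biharmonic if $\Delta^2x=0$. The study of this equation goes back to Chen's conjecture that its solutions are minimal, \cite{Chen}. The tangential part of $\Delta^2x$ vanishes exactly when
\begin{equation}\label{H}
S(\nabla s_1)=-\frac{s_1}{2}\nabla s_1 .
\end{equation}
The solutions of \eqref{H} are called H-hypersurfaces, or biconservative hypersurfaces. Since \eqref{H} is trivial for constant $s_1$, one works where $\nabla s_1\neq0$, as in \cite[Section 3.1]{Turgay}.

Hasanis and Vlachos classified the H-hypersurfaces of $\E^3$ and $\E^4$, \cite{HV}. Invariant examples in higher dimensions are studied in \cite{MOR,MORS}. In \cite[Theorem 4.2]{Turgay}, Turgay proved that an H-hypersurface with three distinct principal curvatures of multiplicities $1,p,q$, where $p,q>1$, is either a generalized rotational hypersurface or a cylinder over a rotational hypersurface. His proof determines the connection forms of a principal frame, shows that the relevant coefficients depend on one variable, integrates a second order system for $x$, and identifies the resulting terms.

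Another approach is to describe a level set of $s_1$ and move it along the gradient lines, which are congruent plane curves. This plan goes back to \cite{HV}, and Turgay and Upadhyay followed it in $\mathbb S^4$ and $\mathbb H^4$, \cite{TU}. Recently, Bibi, Soret and Ville showed that the regular level sets are isoparametric submanifolds of codimension two, for any number of principal curvatures, \cite{BSV}.

We follow the same plan, and shorten both of its halves. To split the level set, we use only that the eigenvalues of $S$ are constant on it. We need neither its connection nor the fact that it is isoparametric. To recover $M$, we use one orthogonality relation in place of the congruence of the gradient lines. No result of the papers above is assumed.

Section 2 fixes the notation and proves a classical lemma on principal curvatures. Section 3 deduces two known facts on H-hypersurfaces from it. The classification is proved in Section 4.

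\section{Preliminaries}
Let $N$ be a local unit normal field of $M$, and let $\widetilde\nabla$ and $\nabla$ be the Levi-Civita connections of $\E^{n+1}$ and $M$, so that
$$\widetilde\nabla_XY=\nabla_XY+\langle SX,Y\rangle N,\qquad \widetilde\nabla_XN=-SX .$$
The Codazzi equation says that $\langle(\nabla_XS)Y,Z\rangle$ is symmetric in $X,Y,Z$. We assume throughout that the principal curvatures have constant multiplicities. Then they are smooth, and so are their eigendistributions.

The following lemma is classical, see \cite[Chapter 16]{Besse} and \cite[Chapter 2]{CR}. We include its proof.

\begin{Lemma}\label{leaves}
Let $k$ be a principal curvature of multiplicity $r$, and let $D=\ker(k-S)$. For all sections $X,Y$ of $D$,
\begin{equation}\label{cod}
(k-S)\nabla_XY=\langle X,Y\rangle\nabla k-X(k)Y .
\end{equation}
If $r>1$, then $k$ is constant along $D$, the distribution $D$ is involutive, and each leaf is an open part of a round $r$-sphere or of an $r$-plane. A leaf on which $k\neq0$ is spherical.
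\end{Lemma}

\begin{proof}
Differentiating $SY=kY$ along any tangent vector $Z$ gives
\begin{equation}\label{dS}
(\nabla_ZS)Y=Z(k)Y+(k-S)\nabla_ZY .
\end{equation}
The image of $k-S$ is orthogonal to $D$, so $\langle(\nabla_ZS)Y,X\rangle=Z(k)\langle X,Y\rangle$. By the Codazzi equation, $(\nabla_XS)Y=\langle X,Y\rangle\nabla k$. Now \eqref{dS} with $Z=X$ is \eqref{cod}.

Let $r>1$. Taking $Y$ unit and orthogonal to $X$, and pairing \eqref{cod} with $Y$, we get $X(k)=0$. Hence $\nabla k=(k-S)W$ for a unique tangent field $W\perp D$, and \eqref{cod} gives
$$\widetilde\nabla_XY-\langle X,Y\rangle\xi\in D,\qquad\text{where }\xi=W+kN .$$
So $D$ is involutive, and a leaf has second fundamental form $\langle X,Y\rangle\xi$ in $\E^{n+1}$. The Codazzi equation of the leaf gives $\langle Y,Y\rangle\nabla^\perp_X\xi=\langle X,Y\rangle\nabla^\perp_Y\xi$, where $\nabla^\perp$ is its normal connection. The same choice of $Y$ yields $\nabla^\perp_X\xi=0$. Thus $|\xi|$ is constant on the leaf and $\widetilde\nabla_X\xi=-|\xi|^2X$. The bundle $D+\mathbb R\xi$ is therefore closed under differentiation along the leaf, so it is a fixed subspace, and the leaf lies in a translate of it. If $\xi=0$, this translate is an $r$-plane and $k=0$. Otherwise it is an $(r+1)$-plane and $x+\xi/|\xi|^2$ is constant, so the leaf lies on an $r$-sphere of radius $1/|\xi|$.
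\end{proof}

\section{H-hypersurfaces}
Let $M$ be an H-hypersurface on which $\nabla s_1$ has no zero. By \eqref{H}, $e_1=\nabla s_1/|\nabla s_1|$ is a principal direction with principal curvature $k_1=-s_1/2$. The next lemma is known from \cite{HV}; see also \cite{BSV}.

\begin{Lemma}\label{planar}
The multiplicity of $k_1$ is $1$. The subspace $\spn\{e_1,N\}$ is constant along each integral curve of $e_1$, and the curve lies in a translate of it.
\end{Lemma}

\begin{proof}
Since $e_1(k_1)\neq0$, the multiplicity is $1$ by Lemma \ref{leaves}. By \eqref{cod},
$$(k_1-S)\nabla_{e_1}e_1=\nabla k_1-e_1(k_1)e_1=0 .$$
As $\nabla_{e_1}e_1\perp e_1$, it follows that $\nabla_{e_1}e_1=0$. Hence $\widetilde\nabla_{e_1}e_1=k_1N$ and $\widetilde\nabla_{e_1}N=-k_1e_1$, so $e_1\wedge N$ is constant along the curve.
\end{proof}

\section{H-hypersurfaces with 3 distinct principal curvatures}
From now on, $n=p+q+1$ and
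\begin{equation}\label{shape}
S=\operatorname{diag}(k_1,\underbrace{k_2,\dots,k_2}_{p},\underbrace{k_3,\dots,k_3}_{q}),\qquad p,q>1,
\end{equation}
where $k_1,k_2,k_3$ are distinct at every point. We write $D_2,D_3$ for the eigendistributions of $k_2,k_3$, and we allow $(k_2,p)$ and $(k_3,q)$ to be interchanged. If $M$ is an H-hypersurface with $\nabla s_1\ne0$, then $s_1=-2k_1$ by Lemma \ref{planar}, that is,
\begin{equation}\label{trace}
3k_1+pk_2+qk_3=0 .
\end{equation}

We first determine one level set of $s_1$. The step from $x_{y_iz_j}=0$ to a product in the proof is the argument of Moore's lemma, \cite{Moore}.

\begin{Prop}\label{product}
Let $M$ be an H-hypersurface satisfying \eqref{shape} and $\nabla s_1\neq0$, and let $L$ be the level set of $s_1$ through a point $m$. Near $m$, up to an isometry of $\E^{n+1}$, $L$ is an open part of
$$\Sigma_1\times\Sigma_2\subset\E^{p+1}\times\E^{q+1},$$
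where $\Sigma_1$ is a hypersphere centred at $0$, and $\Sigma_2$ is either a hypersphere centred at $0$ or the hyperplane $\{0\}\times\E^q$.
\end{Prop}

\begin{proof}
We have $TL=D_2\oplus D_3$, and $k_1$ is constant on $L$. By Lemma \ref{leaves}, $k_2$ is constant along $D_2$ and $k_3$ along $D_3$. By \eqref{trace}, each is also constant along the other distribution. So both are constant on $L$ near $m$.

Since $D_2$ and $D_3$ are involutive, $L$ has coordinates $(y,z)$, ranging over a box in $\mathbb R^p\times\mathbb R^q$, with $\partial_{y_i}\in D_2$ and $\partial_{z_j}\in D_3$. The Weingarten formula reads
$$N_{y_i}=-k_2\,x_{y_i},\qquad N_{z_j}=-k_3\,x_{z_j}.$$
Cross-differentiation gives $(k_2-k_3)x_{y_iz_j}=0$. Hence $x=f(y)+g(z)$ on $L$.

Up to translations, $f$ and $g$ parametrize leaves of $D_2$ and $D_3$, so their images are open parts of round spheres or planes. As $k_2\ne k_3$, we may assume $k_2\neq0$ on $L$. Then $f$ parametrizes part of a $p$-sphere, and its tangent vectors span a subspace $P$ of dimension $p+1$. Since $D_2\perp D_3$, we have $f_{y_i}(y)\perp g_{z_j}(z)$ for \emph{all} $y$ and $z$. Thus $f$ takes values in a translate of $P$, and $g$ in a translate of $P^\perp$, which has dimension $q+1$. A choice of origin and of orthonormal bases of $P$ and $P^\perp$ completes the proof.
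\end{proof}

We can now prove the classification. Here $\mathbb S^r$ is the unit sphere of $\E^{r+1}$. Writing $u$ and $v$ in spherical coordinates gives the parametrizations in \cite{Turgay}.

\begin{theorem}[Turgay]\label{main}
Let $M$ be a hypersurface of $\E^{n+1}$ satisfying \eqref{shape}, on which $\nabla s_1$ has no zero. Then $M$ is an H-hypersurface if and only if it is locally congruent to one of the following hypersurfaces, where $\psi'^2+\phi'^2=1$.
\begin{enumerate}
\item[(i)] The generalized rotational hypersurface
\begin{equation}\label{rot}
x(s,u,v)=\big(\psi(s)u,\ \phi(s)v\big),\qquad u\in\mathbb S^p,\ v\in\mathbb S^q,
\end{equation}
with $\psi,\phi>0$ and
\begin{equation}\label{ode1}
\phi'\psi''-\phi''\psi'=\frac13\Big(p\frac{\phi'}{\psi}-q\frac{\psi'}{\phi}\Big).
\end{equation}
\item[(ii)] The generalized cylinder over a rotational hypersurface
\begin{equation}\label{cyl}
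x(s,u,w)=\big(\psi(s)u,\ \phi(s),\ w\big),\qquad u\in\mathbb S^p,\ w\in\E^q,
\end{equation}
with $\psi>0$ and
\begin{equation}\label{ode2}
\phi'\psi''-\phi''\psi'=\frac p3\,\frac{\phi'}{\psi}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be an H-hypersurface, let $m\in M$, and take $L$ and $(y,z)$ from Proposition \ref{product} and its proof. Let $u(y)$ and $v(z)$ be the unit normals of $\Sigma_1$ and $\Sigma_2$, taken outward for a sphere and equal to $(1,0,\dots,0)$ for the hyperplane. Put $U=(u,0)$ and $V=(0,v)$. The derivatives of $U$ and $V$ are tangent to $L$. On $L$ we have
\begin{equation}\label{span}
\spn\{e_1,N\}=\spn\{U(y),V(z)\},
\end{equation}
because both sides are the normal space of $L$ in $\E^{n+1}$.

Extend $y$ and $z$ to be constant along the integral curves of $e_1$. Together with $t=s_1-s_1(m)$, they form coordinates on a box around $m$ in $M$. By Lemma \ref{planar}, \eqref{span} holds on the whole box, and
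\begin{equation}\label{sweep}
x(t,y,z)=x(0,y,z)+a\,U(y)+b\,V(z)
\end{equation}
for some functions $a,b$. Let $\partial$ be one of $\partial_{y_i},\partial_{z_j}$. The vector $\partial x$ is tangent to a level set of $s_1$, so it is orthogonal to $U$ and $V$ by \eqref{span}. So are $\partial x(0,y,z)$, $\partial U$ and $\partial V$, which are tangent to $L$. Applying $\partial$ to \eqref{sweep} therefore gives $\partial a=\partial b=0$. Thus $a$ and $b$ depend on $t$ only. After we replace $t$ by the arc length $s$ of the regular curve $(a,b)$, \eqref{sweep} is \eqref{rot} if $\Sigma_2$ is a sphere, and \eqref{cyl} if it is a hyperplane.

It remains to decide when a hypersurface \eqref{rot} or \eqref{cyl} satisfies \eqref{H}. This condition does not depend on the sign of $N$, so we take $N=(-\phi'u,\psi'v)$ or $N=(-\phi'u,\psi',0)$, respectively. Differentiating $N$ shows that $S\partial_s=k_1\partial_s$ and
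$$k_1=\phi''\psi'-\phi'\psi'',\qquad k_2=\frac{\phi'}{\psi},\qquad
k_3=\begin{cases}-\psi'/\phi&\text{for \eqref{rot}},\\ 0&\text{for \eqref{cyl}}.\end{cases}$$
Hence $s_1$ depends on $s$ only, $\nabla s_1=s_1'\partial_s$, and \eqref{H} reads
$$s_1'\,(3k_1+pk_2+qk_3)=0 .$$
As $s_1'\neq0$, this is equivalent to \eqref{ode1} or \eqref{ode2}, respectively. This proves both implications.
\end{proof}

We close with two comments on the statement.

\begin{Remark}
If the H-hypersurface $M$ is connected, then all of $x(M)$ lies in a single hypersurface (i) or (ii). Indeed, on any open part of a local model, the leaves of $D_2$ and $D_3$ determine its type. Their tangent spaces determine the orthogonal splitting of $\E^{n+1}$, and their centres determine the origin in (i) and the axis $\{0\}\times\E^{q+1}$ in (ii). These data are locally constant, hence constant on $M$, so one rectangular coordinate system serves for all local models. A unit speed solution of \eqref{ode1} or \eqref{ode2} is determined by a point and a direction. Hence the local profile curves are arcs of one maximal solution.
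\end{Remark}

\begin{Remark}
The last computation in the proof shows that (i) and (ii) satisfy \eqref{H} without any assumption on $\nabla s_1$. Among those with three distinct principal curvatures, only the minimal cone $p\phi^2=q\psi^2$ in (i) has $s_1$ constant on an open set. To see this, suppose that $k_1=-s_1/2$ is constant on an interval, and write $(\psi',\phi')=(\cos\theta,\sin\theta)$, so that $\theta'=k_1$.

In (ii), differentiating $3k_1\psi+p\phi'=0$ gives $(p+3)k_1\cos\theta=0$. This forces $k_1=0=k_3$, which is excluded.

In (i), we have $3k_1\psi\phi+p\phi\phi'-q\psi\psi'=0$. If $k_1\ne0$, then $\psi-k_1^{-1}\sin\theta$ and $\phi+k_1^{-1}\cos\theta$ are constant. The left-hand side is then a linear combination of $1$, $\sin\theta$, $\cos\theta$ and $\sin\theta\cos\theta$ with last coefficient $-(p+q+3)/k_1$, so it cannot vanish on an interval. If $k_1=0$, then $p\phi\phi'=q\psi\psi'$ and its derivative $p\phi'^2=q\psi'^2$ give $p\phi^2=q\psi^2$.
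\end{Remark}

\end{document}
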